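# A short proof that Habiro's quantum representation space is the stated skein module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korinman and Murakami identified Habiro's quantum $SL_2$ representation space of a marked 3-manifold with its stated skein module. Over $\mathbb Q(q^{1/4})$ they identified the quantum character variety with the Kauffman bracket skein module. We give a short elementary proof of both facts. Their theorem also contains a surjectivity clause over $\mathbb Z[q^{\pm1/4}]$. We show that this clause is false, and find exactly the localizations over which it holds.

## 1. Results

Put $k=\mathbb Z[q^{\pm1/4}]$, $K=\mathbb Q(q^{1/4})$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. A *marked manifold* is a compact connected oriented 3-manifold $M$ with a parametrized disc $D\subset\partial M$.

Such a manifold has a Kauffman bracket skein module $\mathrm{Sk}(M)$, a stated skein module $\mathcal S(M)$, and Habiro's quantum representation space $\mathrm{Rep}(M)$. The last two are comodules over $\mathcal O=\mathcal O_q(SL_2)$. The *quantum character variety* is the module of coinvariants $\mathrm{Char}(M)=\mathrm{Rep}(M)^{co}$. Viewing a link as a tangle gives a map $\iota:\mathrm{Sk}(M)\to\mathcal S(M)^{co}$.

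The main theorem of Korinman and Murakami [KM, Theorem 1.2] establishes a relation conjectured by Habiro [H2]. It makes three assertions.

* **(i)** There is an isomorphism $\Psi:\mathrm{Rep}(M)\to\mathcal S(M)$ over $k$.
* **(ii)** Over $K$, it identifies $\mathrm{Char}(M)$ with $\mathrm{Sk}(M)$.
* **(iii)** Over $k$, it restricts to a surjection $\mathrm{Char}(M)\to\mathrm{Sk}(M)$. In [KM, Theorem 1.1(2) and §4.4] this takes the form: $\iota$ is surjective.

We prove (i) and a stronger form of (ii). A subscript $R$ denotes extension of scalars.

**Theorem A.** *Let $M$ be a marked manifold.*

1. *There is an isomorphism of comodules $\Psi:\mathrm{Rep}(M)\to\mathcal S(M)$ over $k$, natural in $M$.*
2. *Let $R$ be $K$, or any commutative $k$-algebra in which all $[n]$, $n\ge1$, are invertible. Then $\iota:\mathrm{Sk}(M)_R\to(\mathcal S(M)_R)^{co}$ is an isomorphism. Hence $\Psi$ identifies $(\mathrm{Rep}(M)_R)^{co}$ with $\mathrm{Sk}(M)_R$.*

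In particular, every element of the kernel or cokernel of $\iota$ over $k$ is killed by a product of quantum integers. Assertion (iii) is false, and Theorem A(2) is its sharp replacement.

**Theorem B.** *Let $N$ be a solid torus minus an open ball, marked on the boundary sphere. Let $R\subset K$ be a localization of $k$. If $\iota:\mathrm{Sk}(N)_R\to(\mathcal S(N)_R)^{co}$ is surjective, then every $[n]$, $n\geq 1$, is invertible in $R$.*

For $R=k$ this refutes both forms of (iii). Any comodule isomorphism $\Psi$ carries $\mathrm{Char}(N)$ onto $\mathcal S(N)^{co}$, which is strictly larger than the image of $\mathrm{Sk}(N)$.

### Comparison with earlier proofs

The only complete treatment I know is [KM]. It has four steps.

1. The functor defining $\mathrm{Rep}$ is constructed from the Bobtcheva–Piergallini presentation of the 3-dimensional cobordism category [BP].
2. It is identified with $\mathcal S$ on handlebodies. This uses the splitting morphism, the skein algebra of the bigon, half-twists and the fusion theorem.
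3. The identification is extended from handlebodies to $M$.
4. Coinvariants are computed using a skein quantum plane, the Diamond Lemma, a Morita equivalence and semisimplicity.

There are other routes to some steps. The algebra in step 2 is computed in [CL1, F, BFR], and [CF] treats stated skeins for general coribbon Hopf algebras. Over a field, step 4 can be approached through internal skein modules [GJS, Haï]. That route rests on semisimplicity and on the Temperley–Lieb description of comodule maps.

Our proof of Theorem A, in §§3–5, uses none of these results. Steps 1 and 2 are replaced by one pair of mutually inverse formulas, and step 4 by inverting a Gram matrix. Both replacements rest on Lemma 1, which restates the defining relations of $\mathcal O$. Beyond the definitions, (i) and (ii) need only general position, Reidemeister's theorem and the Kauffman bracket. This proof, the range of rings in Theorem A(2), and Theorem B are what is new.

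Several ideas are borrowed. Rule (2) below is a known form of Lê's boundary relations; see [CL1, Haï, CF]. Lemma 1 is the description of $\mathcal O$ in [DL]. Relating handles to matrix coefficients goes back to Lyubashenko [Ly], Kerler and Habiro [H1]. Section 4 follows the idea of [KM, §4.3], with an added shrinking argument. The functional in §5 is given by a Weingarten formula, as in [BC]. Sliding a strand around a sphere, as in §6, is a classical device, also used in [CL2] and [KM, §4.5].

## 2. Definitions

### The quantum group and the bracket

Put $A=q^{1/2}$ and $\delta=-[2]$. The Hopf algebra $\mathcal O$ is generated over $k$ by the entries of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with the matrix coproduct and the relations
$$
\begin{aligned}
&ba=qab,\qquad dc=qcd,\qquad ad-q^{-1}bc=1=da-qcb,\\
&ca=qac,\qquad db=qbd,\qquad ad-q^{-1}cb=1=da-qbc.
\end{aligned}\tag{1}
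$$
We write $S$ for the antipode and $\rho(v)=v_{(0)}\otimes v_{(1)}$ for right coactions.

The comodule $V$ has basis $v_+,v_-$, with $\rho(v_+)=v_+\otimes a+v_-\otimes c$ and $\rho(v_-)=v_+\otimes b+v_-\otimes d$. Write $V^n=V^{\otimes n}$. Define $\gamma\in V^2$ and $e:V^2\to k$ by
$$
\gamma=A^{-1/2}v_+\otimes v_--A^{-5/2}v_-\otimes v_+,
$$
$$
e(v_+\otimes v_-)=-A^{5/2},\qquad e(v_-\otimes v_+)=A^{1/2},\qquad e(v_\pm\otimes v_\pm)=0 .
$$
The first line of (1) says exactly that $\gamma$ is coinvariant. The second says exactly that $e$ is a comodule map.

Tangles are framed and unoriented. A tangle $t:m\to n$ in a cube has $m$ bottom ends and $n$ top ends, and $t'\circ t$ is $t'$ placed on top of $t$. The *Kauffman bracket* is the monoidal functor assigning to $t$ a comodule map $\langle t\rangle:V^m\to V^n$, with
$$
\langle\cup\rangle=\gamma,\qquad\langle\cap\rangle=e,\qquad\langle\beta_{1,1}^{\pm1}\rangle=A^{\pm1}+A^{\mp1}\gamma e .
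$$
Here $\beta_{m,n}$ is the braid in which the left $m$ strands pass over the right $n$ strands. The bracket respects the Kauffman relations, with loop value $\delta$.

Let $r$ and $\Theta$ be the co-R-matrix and cotwist of $\mathcal O$, normalized as in [KM]. The braiding of comodules is
$$\psi(v\otimes w)=w_{(0)}\otimes v_{(0)}\,r(v_{(1)}\otimes w_{(1)}).$$
On $V^m\otimes V^n$ it equals $\langle\beta_{m,n}\rangle$. The bracket of $n$ parallel copies of a $\pm$ curl is $v\mapsto v_{(0)}\Theta^{\pm1}(v_{(1)})$.

### Stated skein modules

We draw $D$ at the bottom. The ends of a tangle in $M$ lie on a line in $D$, with heights decreasing from left to right.

The module $\mathcal S(M)$ is generated by symbols $[T,v]$, where $T$ is an isotopy class of tangles with $n$ ends and $v\in V^n$. The relations are linearity in $v$, the Kauffman relations in $T$, and
$$
[T\circ t,v]=[T,\langle t\rangle v]\tag{2}
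$$
for tangles $t$ in a collar of $D$. The coaction is $\rho[T,v]=[T,v_{(0)}]\otimes v_{(1)}$.

This is the usual definition. Lê's boundary relations ([Lê]; [KM, Definition 4.1 and Remark 4.2]) are the cases of (2) where $t$ has a single cup or cap. The other cases follow by resolving crossings.

### Habiro's representation space

Morphisms of marked manifolds are isotopy classes of oriented embeddings respecting the discs. We take representatives that are the identity on a collar of $D$.

Let $H_g$ be a thickened square with $g$ bands attached side by side along its top edge, marked on its bottom face. These handlebodies form a full subcategory $\mathrm{BT}$, which is monoidal under juxtaposition.

For $\mathbf n=(n_1,\dots,n_g)$, let $C_{\mathbf n}\subset H_g$ be the crossingless tangle with $n_j$ nested arcs running once through the $j$-th band. A morphism $f:H_g\to M$ is recorded by its *bottom tangle* $f(C_{1,\dots,1})$. Replacing the $j$-th arc by $n_j$ parallel copies gives $f(C_{\mathbf n})$.

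The category $\mathrm{BT}$ is braided, and $H_1$ is a Hopf algebra in it with cotwists $\theta^{\pm1}$. Apart from the antipode, the structure morphisms are as follows; pictures are in [KM, §2.3] and [MV, §1].

| Morphism | Bottom tangle |
|---|---|
| unit $H_0\to H_1$ | empty |
| counit $H_1\to H_0$ | $\cap$ |
| $\theta^{\pm1}:H_1\to H_0$ | $\cap$ with a $\pm$ curl |
| coproduct $H_1\to H_2$ | $C_{1,1}\circ(1\otimes\cup\otimes1)$ |
| braiding $H_2\to H_2$ | $C_{1,1}\circ\beta_{2,2}$ |
| product $H_2\to H_1$ | $C_2\circ(\beta_{2,1}\otimes1)$ |

Majid's braided group $B$ [Ma, Example 9.4.10] is a Hopf algebra in comodules. It is $\mathcal O$ with the same unit, counit, coproduct and cotwist, but with coaction and product
$$
\rho(x)=x_{(2)}\otimes S(x_{(1)})x_{(3)},\qquad
x\cdot y=x_{(2)}y_{(2)}\,r\big(S(x_{(1)})x_{(3)}\otimes S(y_{(1)})\big).\tag{3}
$$

By definition, $Q$ is the braided functor from $\mathrm{BT}$ to comodules that sends $H_1$ to $B$ and preserves the structure morphisms. The definition is unambiguous because these morphisms generate $\mathrm{BT}$ as a braided category [H1, §14.4]. We do not assume that $Q$ exists; Proposition 3 constructs it.

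Finally, $\mathrm{Rep}$ is the left Kan extension of $Q$. Explicitly, $\mathrm{Rep}(M)$ is generated by symbols $(f,x)$, with $f:H_g\to M$ and $x\in B^{\otimes g}$. They are linear in $x$ and satisfy
$$
(ff',x)=(f,Q(f')x)\qquad\text{for }f'\text{ in }\mathrm{BT}.\tag{4}
$$
The coaction is induced by that on $x$.

## 3. Handlebodies

For $\phi\in(V^n)^*$ and $v\in V^n$, let $(\phi\,|\,v)=\phi(v_{(0)})v_{(1)}\in\mathcal O$ be the matrix coefficient.

**Lemma 1.** *As a $k$-module, $\mathcal O$ is presented by the bilinear symbols $(\phi\,|\,v)$ and the relations*
$$(\phi\,|\,\langle t\rangle v)=(\phi\circ\langle t\rangle\,|\,v)\quad\text{for all tangles }t\text{ in the cube}.$$

*Proof.* The module $\bigoplus_n(V^n)^*\otimes V^n$ is the free algebra on $a,b,c,d$, and taking matrix coefficients is its projection onto $\mathcal O$. The stated relations hold in $\mathcal O$ because $\langle t\rangle$ is a comodule map.

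Conversely, $t=\cup$ and $t=\cap$ give the two lines of (1). Adding vertical strands on either side multiplies these relations on either side by arbitrary monomials. So the stated relations span the ideal generated by (1). ∎

Let $\cap_n$ and $\cup_n$ consist of $n$ nested caps and cups, with brackets $e_n$ and $\gamma_n$. By the zigzag isotopy, $e_n$ is a perfect pairing on $V^n$. Define
$$
\xi_n:V^{2n}\to B,\qquad \xi_n(w\otimes v)=\big(e_n(w\otimes\cdot)\,\big|\,v\big)\qquad(w,v\in V^n).
$$

Choose bases of $V^n$ with $e_n(w_i\otimes v_j)=\delta_{ij}$, and write $\rho(v_j)=\sum_l v_l\otimes u_{lj}$. Then
$$
\xi_n(w_i\otimes v_j)=u_{ij},\qquad\gamma_n=\sum_l v_l\otimes w_l,\qquad\rho(w_i)=\sum_l w_l\otimes S(u_{il}).\tag{5}
$$
The last identity holds because $e_n$ is a comodule map. Comparing with (3), we see that $\xi_n$ is a comodule map.

For $s:m\to n$, let $s^\vee:n\to m$ be $s$ rotated by a half turn in the plane. Sliding $s$ over the caps gives $e_n(w\otimes\langle s\rangle v)=e_m(\langle s^\vee\rangle w\otimes v)$. So Lemma 1 says that $B$ is the quotient of $\bigoplus_nV^{2n}$ by the relations
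$$
\xi_n(w\otimes\langle s\rangle v)=\xi_m(\langle s^\vee\rangle w\otimes v).\tag{6}
$$
Put $\xi_{\mathbf n}=\xi_{n_1}\otimes\dots\otimes\xi_{n_g}$.

**Proposition 2.** *There is an isomorphism of comodules $Z:\mathcal S(H_g)\to B^{\otimes g}$ with*
$$
Z[C_{\mathbf n}\circ t,v]=\xi_{\mathbf n}(\langle t\rangle v),\qquad Z^{-1}\big(\xi_{\mathbf n}(v)\big)=[C_{\mathbf n},v].
$$

*Proof.* Draw tangles as diagrams on the square with bands, and cut each band across its middle. What remains is a disc. So a diagram in general position with respect to the cuts has the form $C_{\mathbf n}\circ t$, where $t$ is the diagram in this disc. This defines $Z$ on diagrams.

Framed Reidemeister moves, Kauffman relations and relation (2) can be performed away from the cuts. They preserve $Z$ because the bracket respects them. During a generic planar isotopy, the class of $t$ changes only when a cup, cap or crossing passes through a cut. This replaces a factor $1\otimes s$ just below that band by $s^\vee\otimes1$, or conversely. By (6), the value of $Z$ is unchanged. So $Z$ is well defined. It is a comodule map because $\xi_{\mathbf n}$ and $\langle t\rangle$ are.

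The second formula respects (6) in each tensor factor: move $s$ into the tangle by (2), slide it through the band, and move it out by (2). So it defines a map on $B^{\otimes g}$. The two maps are mutually inverse by (2). ∎

**Proposition 3.** *The functor $Q$ exists, and $Q(f)=Zf_*Z^{-1}$ for every morphism $f$ of $\mathrm{BT}$.*

*Proof.* The formula $Q'(f)=Zf_*Z^{-1}$ defines a functor. If $f(C_{\mathbf n})=C_{\mathbf n'}\circ t$, then
$$Q'(f)\circ\xi_{\mathbf n}=\xi_{\mathbf n'}\circ\langle t\rangle .$$
This is compatible with juxtaposition, so $Q'$ is monoidal.

Let $x=\xi_m(w\otimes v)$ and $y=\xi_n(w'\otimes v')$. Take parallel copies of the tangles in the table and use (5).

* The unit gives $\xi_0(1)=1$.
* The counit gives $e_m(w\otimes v)=\epsilon(x)$.
* The cotwists give $e_m(w\otimes v_{(0)})\Theta^{\pm1}(v_{(1)})=\Theta^{\pm1}(x)$.
* The coproduct gives $(\xi_m\otimes\xi_m)(w\otimes\gamma_m\otimes v)=\Delta(x)$.
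* The braiding has $t=\beta_{2m,2n}$. It gives $\psi(x\otimes y)$ by naturality of $\psi$.
* The product has $t=\beta_{2m,n}\otimes1_n$. With $u=w\otimes v$, it gives
$$
\begin{aligned}
\xi_{m+n}(w'_{(0)}\otimes u_{(0)}\otimes v')\,r(u_{(1)}\otimes w'_{(1)})
&=\xi_m(u_{(0)})\,\xi_n(w'_{(0)}\otimes v')\,r(u_{(1)}\otimes w'_{(1)})\\
&=x_{(2)}y_{(2)}\,r\big(S(x_{(1)})x_{(3)}\otimes S(y_{(1)})\big),
\end{aligned}
$$
which is $x\cdot y$ by (3).

A bialgebra has at most one antipode, so $Q'$ also preserves the antipode and its inverse. Thus $Q'$ has the properties that define $Q$. ∎

## 4. Proof of Theorem A(1)

By Proposition 3, we may write the generators of $\mathrm{Rep}(M)$ as $(f,x)$ with $x\in\mathcal S(H_g)$. Relation (4) becomes $(ff',x)=(f,f'_*x)$. Hence
$$\Psi(f,x)=f_*x$$
defines a comodule map, natural in $M$. We construct its inverse.

Let $H\subset M$ be a handlebody containing a collar of $D$, and let $x\in\mathcal S(H)$. Identifying $H$ with some $H_g$ gives an element $(H,x)\in\mathrm{Rep}(M)$. By (4), this element does not depend on the identification, and it is unchanged when $H$ is enlarged to another handlebody. Say that $H$ *carries* a tangle $T$ if it is a neighbourhood of $T$.

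Every tangle $T$ is carried by some $H$. Indeed, choose a finite set $\alpha$ of disjoint arcs that join all closed components of $T$ to $D$ and otherwise miss $T$. A thin regular neighbourhood $U(\alpha)$ of $D\cup T\cup\alpha$ is a connected orientable union of balls and 1-handles, hence a handlebody. Put
$$\Psi'[T,v]=(H,[T,v])\qquad\text{for any }H\text{ carrying }T.$$

*This is independent of $H$.* Suppose $H$ and $H'$ carry $T$. Choose such arcs $\alpha$ inside $H$ and $\alpha'$ inside $H'$. By general position we may take $\alpha$ and $\alpha'$ disjoint. For thin enough neighbourhoods,
$$H\supset U(\alpha)\subset U(\alpha\cup\alpha')\supset U(\alpha')\subset H'.$$
All five handlebodies carry $T$, so they give the same element.

*It respects isotopy.* An isotopy of $T$ extends to an ambient isotopy fixing $D$. This moves $H$ along with $T$, without changing the isotopy class of its embedding.

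*It respects the relations.* The tangles in one relation agree outside a ball or a collar of $D$. Take the union of this region, $D$, the tangles, and arcs making the union connected. A regular neighbourhood of it is a handlebody carrying all the tangles, and the relation already holds there.

Clearly $\Psi\Psi'$ is the identity. Taking $H=f(H_g)$ shows that $\Psi'\Psi(f,[T,v])=(f,[T,v])$. ∎

## 5. Proof of Theorem A(2)

Extend all scalars to $R$. The presentations of $\mathcal S(M)$ and of $\mathcal O$ in Lemma 1 remain valid. Let $TL(m,n)$ be the span of the tangles $m\to n$ modulo the Kauffman relations. It is free on the crossingless matchings.

Composition is a perfect pairing
$$TL(n,0)\times TL(0,n)\to R .$$
For odd $n$ both modules vanish. For even $n$, index the two bases by mirror images. The Gram matrix has $\delta^{n/2}$ on the diagonal and smaller powers of $\delta$ elsewhere. Its determinant is therefore a monic polynomial in $\delta$, which is nonzero in $K$.

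For rings other than $K$ we quote [DGG, (5.6)]: this determinant is a product of integer powers of the Chebyshev polynomials $U_j(\delta)=(-1)^j[j+1]$. So it is a unit in $R$.

We can therefore define a linear map $p:V^n\to TL(0,n)$ by
$$s\circ p(v)=\langle s\rangle v\qquad\text{for all }s\in TL(n,0).$$
Then $p(1)$ is the empty tangle. For every tangle $t$ we have
$$p(\langle t\rangle v)=t\circ p(v),\tag{7}$$
since both sides pair with $s$ to give $\langle s\circ t\rangle v$.

Now define two linear maps:
$$
\pi:\mathcal S(M)\to\mathrm{Sk}(M),\quad\pi[T,v]=T\circ p(v),
$$
$$
h:\mathcal O\to R,\quad h(\phi\,|\,v)=\phi\big(\langle p(v)\rangle\big).
$$
Here $\langle p(v)\rangle$ is regarded as a vector in $V^n$. By (7), $\pi$ respects relation (2) and $h$ respects the relations of Lemma 1. So both maps are well defined. Moreover $\pi\iota=\mathrm{id}$ and $h(1)=1$.

The definition of $h$ says that $v_{(0)}h(v_{(1)})=\langle p(v)\rangle$. Hence, by (2),
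$$
(\mathrm{id}\otimes h)\rho[T,v]=[T,\langle p(v)\rangle]=[T\circ p(v),1]=\iota\pi[T,v].
$$
If $x$ is coinvariant, this gives $x=(\mathrm{id}\otimes h)\rho(x)=\iota\pi(x)$. So the restriction of $\pi$ to the coinvariants is inverse to $\iota$. ∎

This completes the proof of Theorem A, and hence of (i) and (ii).

## 6. Surjectivity fails over $k$

Give $v_\pm$ weight $\pm1$, and let weights add in tensor products. Put $\kappa_n=\prod_{j=1}^n(q^{2j}-1)$.

**Lemma 4.** *Suppose $D$ lies on a spherical component of $\partial M$. If $T$ has $2n$ ends, then $\kappa_n[T,v]$ is coinvariant over $k$ for every $v\in V^{2n}$.*

*Proof.* **Step 1: if $v$ has weight $2j$, then $(q^{2j}-1)[T,v]=0$.**

Let $t_\pm:2n+2\to2n$ consist of $2n$ vertical strands and one cap joining the two outermost bottom points. The cap passes over all the strands in $t_+$ and under them in $t_-$.

The tangles $T\circ t_+$ and $T\circ t_-$ are isotopic. To see this, work in a collar $S^2\times[0,1]$ of the sphere, where $T$ consists of vertical segments. Draw the two caps with the same legs and with their tops on one level sphere. The tops form a circle around the segments. On its other side this circle bounds a disc missing $T$, and we slide across that disc. The framings agree: if we forget $T$ and regard the collar as part of a ball, both caps have framing number zero, and this number is an isotopy invariant.

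The formula for the bracket of a crossing gives
$$\psi(v_+\otimes v_\pm)=A^{\pm1}v_\pm\otimes v_+$$
and, modulo $V\otimes v_-$,
$$\psi^{-1}(v_+\otimes v_\pm)\equiv A^{\mp1}v_\pm\otimes v_+,\qquad\psi^{-1}(v_-\otimes v_\pm)\equiv0 .$$
Since $e(v_-\otimes v_-)=0$, it follows that
$$\langle t_\pm\rangle(v_+\otimes v\otimes v_-)=-A^{5/2}A^{\pm2j}\,v .$$
By (2), $A^{2j}[T,v]=A^{-2j}[T,v]$, as claimed.

**Step 2: coinvariance.** By Step 1, the comodule map $v\mapsto\kappa_n[T,v]$ kills all vectors of nonzero weight. So let $v$ have weight zero, and put $y=\kappa_n[T,v]$.

Give $a,b,c,d$ the bidegrees $(1,1),(1,-1),(-1,1),(-1,-1)$. The standard basis of $\mathcal O$ consists of the monomials $a^ib^jc^l$ and $b^jc^ld^{i+1}$ with $i,j,l\ge0$ [KS, §4.1]. Its elements of bidegree $(0,0)$ are the powers of $bc$. Only matrix coefficients between vectors of weight zero contribute to $\rho(y)$, so
$$\rho(y)=\sum_{j=0}^ly_j\otimes(bc)^j$$
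for some $l$ and some $y_j\in\mathcal S(M)$. Coassociativity gives
$$\sum_j\rho(y_j)\otimes(bc)^j=\sum_jy_j\otimes\big(ac\otimes ba+ad\otimes bc+bc\otimes da+bd\otimes dc\big)^j .$$

If $l>0$, compare the terms whose last factor has bidegree $(2l,0)$. We get $y_l\otimes(ac)^l\otimes(ba)^l=0$. The last two factors are unit multiples of basis elements, so $y_l=0$. Repeating this gives $\rho(y)=y_0\otimes1$, and the counit gives $y_0=y$. ∎

Over $K$, Lemma 4 says that every vector is coinvariant. This recovers [KM, Theorem 1.1(3)].

**Proof of Theorem B.** Removing a ball does not change the ordinary skein module. So $\mathrm{Sk}(N)=k[z]$, where $z$ is a framed core of the solid torus. Choose $f:H_1\to N$ taking the core $C_1\circ\cup$ to $z$. Put
$$u_n=v_+^{\otimes n}\otimes v_-^{\otimes n},\qquad x_n=\kappa_n[f(C_n),u_n].$$
By Lemma 4, $x_n$ is coinvariant. If it lies in the image of $\iota$ over $R$, then $\pi(x_n)$, computed over $K$, lies in $R[z]$.

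For $n=1$ we have $p(u_1)=\delta^{-1}e(u_1)\cup$. Therefore
$$\pi(x_1)=A^{5/2}\,\frac{q^2-1}{q+q^{-1}}\;z\ \notin\ k[z].$$
This already disproves (iii).

For general $n$ we use the Jones–Wenzl idempotent $J_n$ over $K$ [Li, Ch. 13]. It is killed by every cap or cup on adjacent strands. Its closure in the plane is $(-1)^n[n+1]$, and its closure in the annulus is a monic polynomial $z_n$ in $z$.

Every crossingless matching $s:2n\to0$ other than $\cap_n$ joins two adjacent points in the same half. So it kills both $u_n$ and $(1_n\otimes J_n)\circ\cup_n$. The matching $\cap_n$ takes the values $(-A^{5/2})^n$ and $(-1)^n[n+1]$ on them. By the definition of $p$,
$$
p(u_n)=\frac{A^{5n/2}}{[n+1]}\,(1_n\otimes J_n)\circ\cup_n,\qquad\text{so}\qquad\pi(x_n)=A^{5n/2}\,\frac{\kappa_n}{[n+1]}\,z_n .
$$

Surjectivity over $R$ therefore forces $\kappa_n/[n+1]\in R$ for all $n\ge1$. This means that $[n+1]$ divides $\sigma\kappa_n$ in $k$, for some $\sigma\in k$ invertible in $R$. The cyclotomic polynomial $\Phi_{n+1}(q^2)$ divides $[n+1]$ and has no common factor with $\kappa_n$ in the unique factorization domain $k$. Hence it divides $\sigma$ and is invertible in $R$. Every quantum integer is a unit times a product of such polynomials. ∎

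**Remark.** An integral statement does hold if coinvariants are taken before the Kan extension: *the left Kan extension of $H_g\mapsto(B^{\otimes g})^{co}$ is $\mathrm{Sk}$, over $k$.*

Indeed, Lê's basis theorem [Lê, §2] says that $\mathcal S(H_g)$ is free on the increasingly stated simple diagrams. Those without ends form a basis of $\mathrm{Sk}(H_g)$. So $\mathrm{Sk}(H_g)\to\mathcal S(H_g)$ is injective with free cokernel. By Theorem A(2), every coinvariant has a nonzero multiple in the image, and therefore lies in the image. Thus $(B^{\otimes g})^{co}\cong\mathrm{Sk}(H_g)$ naturally. The argument of §4, applied to links, then gives the statement.
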